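\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathscr A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{A Necessary and Sufficient Condition for Gradient Estimates for Parabolic Systems from Evolving Composite Material}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all $C^{2,\sigma}$ interfaces in space-time for which solutions of divergence form parabolic systems with piecewise H\"older coefficients have locally bounded gradients. Where the interface has the form $t=\varphi(x)$, the condition is that the negative part of $D^2\varphi$ be $o(1/\log\log(1/|D\varphi|))$ near the critical points of $\varphi$. The solutions themselves are always locally bounded if and only if $D^2\varphi\ge0$ at the critical points. The underlying pointwise estimate is independent of the distance between interfaces. For heat conduction, every nondegenerate pinch-off or merging makes the gradient of some solution blow up, however small the contrast.
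\end{abstract}

\section{Introduction and Main Results}

This paper decides for which motions of a smooth interface the gradient stays bounded in a composite material. The question for a composite at rest goes back to computations of Babu\v{s}ka et al.\ \cite{basl}. Bounded gradients were obtained for two touching disks by Bonnetier and Vogelius \cite{bv}, for general scalar equations by Li and Vogelius \cite{lv}, and for elliptic systems by Li and Nirenberg \cite{ln}. Parabolic problems with fixed interfaces were treated by Li and Li \cite{ll} and by Fan, Kim, Nagayasu and Nakamura \cite{fknn}; see also Dong \cite{d}. Dong and Xu \cite{dx} allowed moving interfaces of the form $x_n=h(x',t)$, with $h$ of class $C^{1,\rm Dini}$ in $x'$ and H\"older of order greater than $1/2$ in $t$.

None of these results covers a point where the interface is tangent to a plane $t=\rm const$. Yet a smooth interface in space-time must have such a point whenever an inclusion is born, disappears, splits or merges with another. We show that the gradient bound survives at some of these points and fails at others, and we find the exact dividing line.

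We study the system
\begin{equation}\label{eq}
u^i_t-D_\alpha\big(A^{\alpha\beta}_{ij}(x,t)D_\beta u^j\big)=0,\qquad i=1,\dots,N,
\end{equation}
written $u_t-\dv(ADu)=0$. Here $x\in\R^n$, $n\ge1$, and $D$ is the gradient in $x$. A weak solution is a distributional solution with $u,Du\in L^2_{\rm loc}$. We denote by $\cA(\nu)$ the class of measurable $A$ such that
\[
A\xi\cdot\xi\ge\nu|\xi|^2,\qquad |A\xi|\le\nu^{-1}|\xi|\qquad\text{for all }\xi\in\R^{nN}.
\]
Let $\mathcal O\subset\R^{n+1}$ be open and $0<\sigma<1$. We assume that
\begin{itemize}
\item[(a)] $\Gamma$ is a relatively closed embedded $C^{2,\sigma}$ hypersurface, and $\mathcal O\setminus\Gamma$ is the disjoint union of two open sets, the phases, each having boundary $\Gamma$ in $\mathcal O$;
\item[(b)] in each phase $A$ is the restriction of a tensor in some class $\cA(\nu)$ that is H\"older continuous in $\mathcal O$.
\end{itemize}
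We then call \eqref{eq} a \emph{two-phase system}. Its solutions will mean weak solutions in arbitrary open subsets of $\mathcal O$.

A point $z_*=(x_*,t_*)\in\Gamma$ is \emph{horizontal} if the tangent plane there is $\{t=t_*\}$. Near such a point
\[
\Gamma=\{t=\varphi(x)\},\qquad D\varphi(x_*)=0,
\]
and the normal speed of the interface is $1/|D\varphi|$. Put
\begin{equation}\label{eta}
\eta(x)=\max\big\{0,\ -\min_{|e|=1}D^2\varphi(x)e\cdot e\big\}.
\end{equation}
Our first main result is a criterion of iterated logarithm type.

\begin{theorem}\label{thm1}
The following are equivalent.
\begin{itemize}
\item[(i)] At every horizontal point,
\begin{equation}\label{lil}
\lim_{x\to x_*}\ \eta(x)\,\log\log\frac1{|D\varphi(x)|}=0 .
\end{equation}
\item[(ii)] Every solution of every two-phase system has $Du\in L^\infty_{\rm loc}$.
\item[(iii)] Every solution of $u_t=\dv(aDu)$ has $Du\in L^\infty_{\rm loc}$ whenever the scalar $a$ is a positive constant in one phase and twice that constant in the other.
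\end{itemize}
\end{theorem}

Condition \eqref{lil} means that, for each $\epsilon>0$, we have $\eta\le\epsilon/\log\log(1/|D\varphi|)$ in a neighborhood of $x_*$, the right side being $0$ where $D\varphi=0$. In particular it forces $D^2\varphi(x_*)\ge0$. This weaker condition has its own exact meaning.

\begin{theorem}\label{thm2}
The following are equivalent.
\begin{itemize}
\item[(i)] $D^2\varphi(x_*)\ge0$ at every horizontal point.
\item[(ii)] Every solution of every two-phase system has $Du\in L^p_{\rm loc}$ for all $p<\infty$.
\item[(iii)] Every solution of every two-phase system with $N=2$ and constant coefficients in each phase is locally bounded.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $\Gamma$ is real analytic, or that $D^2\varphi(x_*)$ is nonsingular at every horizontal point. Then all six statements above are equivalent. Thus either all two-phase systems have locally bounded gradients, or one of them has a solution that is not even locally bounded.
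\end{corollary}

\begin{remark}
For $C^\infty$ interfaces the two conditions differ. Let $n=2$ and $\varphi=g(x_2)-h(x_2)x_1^2$, where $h=e^{-1/x_2^2}$, $g'=\exp(-e^{1/h})$, and both are extended by zero at $x_2=0$. The critical set is $\{x_2=0\}$, and $D^2\varphi=0$ there. But $\eta\log\log(1/|D\varphi|)\ge2$ at $(0,x_2)$ for $x_2\ne0$.
\end{remark}

The positive statements come from a pointwise estimate for any number of interfaces, which may touch. Let $\varphi_1\le\dots\le\varphi_L$ be functions on $\R^n$, and let $A_0,\dots,A_L\in\cA(\nu)$ be defined on $\R^{n+1}$, with
\begin{equation}\label{M}
\|D^2\varphi_j\|_{L^\infty}+[D^2\varphi_j]_{C^\sigma}+[A_m]_{C^\sigma}\le M .
\end{equation}
Set $A(x,t)=A_m(x,t)$, where $m$ is the number of indices $j$ with $t>\varphi_j(x)$. For $z=(x,t)$ define $\eta_j(x)$ by \eqref{eta}, and put
\[
\ell_j(z)=|t-\varphi_j(x)|^{1/2}+|D\varphi_j(x)|,\qquad Q_r(z)=B_r(x)\times(t-r^2,t).
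\]

\begin{theorem}\label{thm3}
Let $0<R\le1$, let $z=(x,t)$ lie on none of the interfaces, and let $u\in L^2(Q_R(z))$ be a weak solution of \eqref{eq} in $Q_R(z)$. Then
\begin{equation}\label{main}
|Du(z)|\le\frac CR\prod_{j=1}^L\Big(1+\frac R{\ell_j(z)}\Big)^{C\exp(-c/\eta_j(x))}\Big(\fint_{Q_R(z)}|u|^2\Big)^{1/2},
\end{equation}
where $c>0$ depends only on $n,N,\nu$, and $C$ only on $n,N,\nu,L,M,\sigma$.
\end{theorem}

Here $\exp(-c/0)=0$. The value $Du(z)$ makes sense because $Du$ is continuous off the interfaces by Schauder theory. The constants depend neither on the distance between the interfaces nor on their speed.

Finally, blow-up needs neither a system nor a large contrast.

\begin{theorem}\label{thm4}
Near a horizontal point $z_*$ let $a=a_+$ for $t>\varphi(x)$ and $a=a_-$ for $t<\varphi(x)$, where $a_\pm$ are positive constants. Suppose that either
\begin{itemize}
\item[(1)] $D^2\varphi(x_*)$ has eigenvalues of both signs and $a_+\ne a_-$, or
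\item[(2)] $D^2\varphi(x_*)$ has a negative eigenvalue and $a_+>a_-$.
\end{itemize}
Then there are $\lambda\in(0,1)$, depending only on $D^2\varphi(x_*)$ and $a_\pm$, and a solution of $u_t=\dv(aDu)$ near $z_*$ such that
\[
\limsup_{t\uparrow t_*}\|u(\cdot,t)\|_{C^{0,\alpha}(B_\delta(x_*))}=\infty\qquad\text{for all }\alpha\in(\lambda,1]\text{ and all small }\delta>0 .
\]
If $D^2\varphi(x_*)$ is nonsingular, then $\lambda$ is the exact exponent: for every $\epsilon>0$, every solution satisfies $|Du|\le C(|x-x_*|+|t-t_*|^{1/2})^{\lambda-1-\epsilon}$ near $z_*$ for $t<t_*$.
\end{theorem}

\begin{remark}
At a nondegenerate horizontal point the picture is as follows. The birth of an inclusion is harmless for all systems. A pinch-off or a merging is singular for every contrast. So is the disappearance of an inclusion that conducts less well than its surroundings. For the disappearance of a better conductor, with the pair $a_\pm$ held fixed, we do not decide in general whether the gradient is bounded.
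\end{remark}

\begin{remark}
Systems of elasticity are included. If $N=n$ and $A\xi\cdot\xi\ge\nu|\xi^{\rm sym}|^2$, add to $A$ the constant tensor $\frac\nu2(\delta_{i\alpha}\delta_{j\beta}-\delta_{i\beta}\delta_{j\alpha})$. This leaves \eqref{eq} unchanged and gives $A\xi\cdot\xi\ge\frac\nu2|\xi|^2$.
\end{remark}

We mention some related work. Condition \eqref{lil} recalls Petrovskii's test \cite{p} for continuity at the last point of a domain. Self-similar solutions for coefficients that jump across a parabola were used by Krylov \cite{kr} to disprove $L^p$ estimates in one space dimension. Kriventsov and Soria-Carro \cite{ks} used self-similar solutions to show that a free transmission problem with large contrast has non-Lipschitz solutions. Unbounded self-similar solutions with complex coefficients are due to Mooney \cite{mo} for $n\ge2$ and to Auscher, Egert and Kosmala \cite{aek} for $n=1$. We borrow their ansatz in the Appendix, where the coefficient takes only two values. Well-posedness of the heat equation through changes of topology is studied in \cite{or}.

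As in \cite{lv,ln,ll}, we compare the system at each scale with a simpler one. The new point is to do this in a Gaussian norm, in which one change of scale is a compact operator. In that norm an interface with small $\eta$ perturbs the operator by at most $e^{-c/\eta}$, and in the scalar case it moves an eigenvalue by at least a multiple of $e^{-C/\eta}$. The effect accumulates over about $\log(1/|D\varphi|)$ scales, which explains \eqref{lil}.

Section \ref{s2} collects $L^2$ estimates, and Section \ref{s3} deals with systems close to laminar ones. The perturbation lemma is in Section \ref{s4}. Theorem \ref{thm3} is proved in Section \ref{s5} and Theorem \ref{thm4} in Section \ref{s6}. Theorems \ref{thm1} and \ref{thm2} follow in Section \ref{s7}.

\section{Preliminary Results}\label{s2}

\subsection{Local Estimates}

We write $Q_r=Q_r(0)$. Weak solutions with $A\in\cA(\nu)$ are continuous in $t$ with values in $L^2_{\rm loc}$ and satisfy Caccioppoli's inequality. There is also $p=p(n,N,\nu)>2$ such that
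\[
\Big(\fint_{Q_r}|Du|^p\Big)^{1/p}\le C\Big(\fint_{Q_{2r}}|Du|^2\Big)^{1/2}
\]
for solutions in $Q_{2r}$; see \cite{gs} or the Appendix of \cite{ll}. Put $\theta=\frac12-\frac1p$. By H\"older's inequality, for any $A'\in\cA(\nu)$,
\begin{equation}\label{meyers}
\Big(\fint_{Q_r}|(A-A')Du|^2\Big)^{1/2}\le C\Big(\fint_{Q_r}|A-A'|\Big)^\theta\Big(\fint_{Q_{2r}}|Du|^2\Big)^{1/2}.
\end{equation}

\subsection{Weighted $L^2$ Estimates for the Cauchy Problem}

For $\kappa>0$ let
\[
H=L^2\big(\R^n,e^{-\kappa|y|^2/4}dy;\R^N\big),\qquad W=e^{-\kappa|y|^2/(3-s)},\qquad W^*=e^{\kappa|y|^2/(1-s)} .
\]
The next lemma is the classical weighted energy estimate (compare \cite{ar}).

\begin{lemma}\label{energy}
There is $\kappa=\kappa(\nu)>0$ such that the following holds for $A\in\cA(\nu)$.

(a) Given $f\in H$ and $F,G\in L^2(W\,dy\,ds)$, the problem
\[
v_s-\dv(ADv)=F+\dv G\quad\text{in }\R^n\times(-1,1),\qquad v(\cdot,-1)=f,
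\]
has a solution with
\[
\sup_s\int|v|^2W+\iint|Dv|^2W\le C\Big(\|f\|_H^2+\iint(|F|^2+|G|^2)W\Big).
\]
On any interval $(-1,s_1)$ it is the only solution with $\iint|v|^2e^{-K|y|^2}<\infty$ for some $K$.

(b) Let $s_1\in(-1,0]$, and let $w$ be the finite energy solution of $w_s+\dv(A^TDw)=0$ in $\R^n\times(-1,s_1)$ with compactly supported data at $s=s_1$. Then
\[
\iint|Dw|^2W^*\le C\int(|w|^2W^*)(y,s_1)\,dy .
\]
\end{lemma}

\begin{proof}
We have $W_s\le0$ and $|DW|^2/W=4\kappa|W_s|$. For data in unweighted $L^2$, testing with $vW$ gives
\[
\frac d{ds}\int|v|^2W+\nu\int|Dv|^2W\le\int|v|^2\Big(W_s+C(\nu)\frac{|DW|^2}W+W\Big)+C\int(|F|^2+|G|^2)W .
\]
If $4\kappa C(\nu)\le\frac12$, the first two terms in the bracket have a nonpositive sum. Gronwall's inequality gives the estimate, and existence follows by density.

For uniqueness, use instead the weight $\zeta^2e^{-\kappa|y|^2/(\tau-s)}$. Here $\tau$ is so close to the initial time that the exponential is at most $e^{-2K|y|^2}$, and the cutoff $\zeta(y)$ is then allowed to tend to $1$. This gives uniqueness on a time interval of fixed length, and we repeat the argument. Part (b) is the first computation with time reversed, with $|y|$ replaced by $\min\{|y|,k\}$ in $W^*$ and $k\to\infty$.
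\end{proof}

\section{Estimates for Laminar Systems}\label{s3}

Let $\bar A\in\cA(\nu)$ be piecewise constant and depend only on $x_n$. Put
\[
V[v]=\big(D_1v,\dots,D_{n-1}v,\ \bar A^{n\beta}D_\beta v\big).
\]
Then $|V[v]|$ is comparable to $|Dv|$. If $v_t=\dv(\bar ADv)$ in $Q_r$, then
\begin{equation}\label{lam}
\osc_{Q_{\tau r}}V[v]\le C(n,N,\nu)\,\tau\Big(\fint_{Q_r}|V[v]|^2\Big)^{1/2},\qquad0<\tau\le\tfrac12 .
\end{equation}
This is the parabolic form of a theorem of Chipot, Kinderlehrer and Vergara-Caffarelli \cite{ckv}; see \cite[Section 3]{ll} and \cite[Section 3.2]{dx}. The following consequence is standard in the sense of \cite{ln,d,dx}, and we include the proof.

\begin{lemma}\label{dini}
Let $A,\bar A\in\cA(\nu)$, where $\bar A$ is piecewise constant and depends only on $x\cdot e$ for a unit vector $e$. Suppose that $\fint_{Q_r}|A-\bar A|\le K(r/R)^\delta$ for $0<r\le R$, with $\delta>0$. Then solutions of \eqref{eq} in $Q_R$ satisfy
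\[
\fint_{Q_r}|Du|^2\le C(n,N,\nu,K,\delta)\fint_{Q_R}|Du|^2,\qquad0<r\le R .
\]
\end{lemma}

\begin{proof}
Take $R=1$ and $e=e_n$. For each constant $q\in\R^{nN}$ there is a stationary solution $\sum_{\alpha<n}q_\alpha x_\alpha+g(x_n)$ of the $\bar A$-system on which $V$ equals $q$. Hence \eqref{lam} holds with $V[v]-q$ on the right.

Let $q(r)$ be the mean of $V[u]$ over $Q_r$, and let $\Phi(r)^2=\fint_{Q_r}|V[u]-q(r)|^2$. Let $v$ solve the $\bar A$-system in $Q_{r/2}$ with the parabolic boundary values of $u$. The energy estimate and \eqref{meyers} give
\[
\Big(\fint_{Q_{r/2}}|Du-Dv|^2\Big)^{1/2}\le Cr^{\delta\theta}\big(|q(r)|+\Phi(r)\big).
\]
Combining this with \eqref{lam}, we can fix a small $\tau$ such that
\[
\Phi(\tau r)\le\tfrac12\Phi(r)+Cr^{\delta\theta}\big(|q(r)|+\Phi(r)\big).
\]
Also $|q(\tau r)|\le|q(r)|+C_1\Phi(r)$ with $C_1\ge1$. So $m_k=|q(\tau^k)|+2C_1\Phi(\tau^k)$ satisfies $m_{k+1}\le(1+C\tau^{k\delta\theta})m_k$. Therefore $m_k\le Cm_0$, which is the assertion.
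\end{proof}

\section{A Perturbation Lemma}\label{s4}

Let $0<\rho\le\frac12$. For $A\in\cA(\nu)$ and $f\in H$, let $v$ be given by Lemma \ref{energy}(a) with $F=G=0$, and define
\[
(T_Af)(y)=v(\rho y,-\rho^2).
\]
Since
\begin{equation}\label{Tnorm}
\|T_Af\|_H^2=\rho^{-n}\int|v(y,-\rho^2)|^2e^{-\kappa|y|^2/(4\rho^2)}dy,\qquad e^{-\kappa|y|^2/(4\rho^2)}\le e^{-2\kappa|y|^2/3}\,W(y,-\rho^2),
\end{equation}
the operator $T_A$ is bounded on $H$. It fixes constants, so it also acts on $X=H/\{\text{constants}\}$. In this section constants depend only on $n,N,\nu$.

\begin{lemma}\label{const}
One can fix $\rho$, and a norm $\|\cdot\|_X$ equivalent to the quotient norm, so that for every constant $A\in\cA(\nu)$:
\begin{itemize}
\item[(a)] $T_A=\rho I$ on linear functions, and $T_A$ has norm at most $\rho/2$ on $H/\{\text{affine functions}\}$;
\item[(b)] $\|T_A\|_{X\to X}\le\rho$.
\end{itemize}
\end{lemma}

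\begin{proof}
Affine functions are stationary solutions, which gives the first claim. By Lemma \ref{energy} and interior estimates,
\[
|D^2v|+|v_s|\le Ce^{\kappa|y|^2/3}\|f\|_H\qquad\text{for }-\tfrac14\le s\le0 .
\]
Taylor's formula at the origin gives
\[
|T_Af(y)-v(0,0)-\rho Dv(0,0)y|\le C\rho^2(1+|y|^2)e^{\kappa|y|^2/12}\|f\|_H .
\]
The right side has norm at most $C_0\rho^2\|f\|_H$ in $H$, with $C_0$ independent of $\rho$. Fix $\rho$ with $C_0\rho\le\frac12$. This proves (a).

Write $f={\rm const}+qy+f^\perp$, with $f^\perp$ orthogonal to the affine functions. The linear part of $T_Af^\perp$ has slope at most $C_1\rho\|f^\perp\|_H$ for some $C_1\ge1$. Put $\|f\|_X=|q|+2C_1\|f^\perp\|_H$. Then
\[
\|T_Af\|_X\le\rho|q|+C_1\rho\|f^\perp\|_H+C_1\rho\|f^\perp\|_H=\rho\|f\|_X.\qedhere
\]
\end{proof}

From now on $\rho$ is fixed. For a function $B(y,s)$ we write
\[
\langle B\rangle=\int_{-1}^{-\rho^2}\!\!\int_{\R^n}|B(y,s)|\,e^{-\kappa|y|^2/20}\,dy\,ds .
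\]

\begin{lemma}\label{pert}
For $A,A'\in\cA(\nu)$ the operator $T_A$ is compact, and $\|T_A-T_{A'}\|\le C\langle A-A'\rangle^\theta$. Both statements hold on $H$ and on $X$.
\end{lemma}

\begin{proof}
Take a bounded sequence in $H$. By Lemma \ref{energy} and the Aubin--Lions lemma, a subsequence of the solutions converges in $L^2_{\rm loc}(\R^n\times(-1,1))$. By Caccioppoli's inequality it converges in $L^2_{\rm loc}(\R^n)$ at time $-\rho^2$. The tails are uniformly small by \eqref{Tnorm}. Thus $T_A$ is compact.

Let $f,g$ be compactly supported unit vectors of $H$, and let $v$ solve the $A$-system with data $f$. Let $w$ solve the adjoint $A'$-system backward in time from
\[
w(y,-\rho^2)=\rho^{-n}g(y/\rho)e^{-\kappa|y|^2/(4\rho^2)}.
\]
Then
\[
\big((T_A-T_{A'})f,g\big)_H=\int_{-1}^{-\rho^2}\!\!\int(A'-A)Dv\cdot Dw .
\]
Lemma \ref{energy} gives, over the same time interval,
\[
\iint|Dv|^2e^{-\kappa|y|^2/3}\le C,\qquad\iint|Dw|^2e^{\kappa|y|^2/2}\le C .
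\]
Let $Z_k$ be the unit cube centered at $k\in\mathbb Z^n$, times $(-1,-\rho^2)$. On $Z_k\cap\{s>-\frac12\}$ we use the higher integrability of $Dv$, and on $Z_k\cap\{s<-\frac12\}$ that of $Dw$. As in \eqref{meyers},
\[
\int_{Z_k}|A-A'||Dv||Dw|\le C\|A-A'\|_{L^1(Z_k)}^\theta\,e^{\kappa|k|^2/6-\kappa|k|^2/4+C|k|}\le C\|A-A'\|_{L^1(Z_k)}^\theta\,e^{-\kappa|k|^2/16}.
\]
Sum over $k$ and apply Jensen's inequality.
\end{proof}

We shall use two elementary bounds. For functions $\psi_1,\psi_2$ of $y$ and for $\eta\ge0$,
\begin{equation}\label{elem}
\big\langle\one_{s>\psi_1}-\one_{s>\psi_2}\big\rangle\le\int|\psi_1-\psi_2|e^{-\kappa|y|^2/20}dy,\qquad\big\langle\one_{s>-\eta|y|^2}\big\rangle\le Ce^{-c/\eta}.
\end{equation}
The second holds because $-\eta|y|^2<s<-\rho^2$ forces $|y|^2>\rho^2/\eta$.

\section{Estimates of $|Du|$}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm3}]
Translation and the scaling $(x,t)\mapsto(Rx,R^2t)$ preserve \eqref{M}. So we may take $z=0$, $R=1$ and $\|u\|_{L^2(Q_1)}=1$. Write
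\[
h_j=-\varphi_j(0),\quad b_j=D\varphi_j(0),\quad\eta_j=\eta_j(0),\quad\ell_j=|h_j|^{1/2}+|b_j|,\quad\ell=\min_j\ell_j>0 .
\]

{\bf STEP 1. Geometry.} The function $\varphi_i-\varphi_j$ has one sign on $\R^n$ and a bounded Hessian. Hence
\begin{equation}\label{glaeser}
|b_i-b_j|^2\le C|h_i-h_j| .
\end{equation}
Choosing $i$ with $\ell_i=\ell$, we obtain
\begin{equation}\label{ellj}
\ell_j\le C\big(\ell+|h_j|^{1/2}\big).
\end{equation}
Also $|t-\varphi_j(x)-h_j|\le|t|+\ell_j|x|+M|x|^2$. Consequently, for each $c_1>0$ there is $c_2>0$ such that
\begin{equation}\label{absent}
|h_j|\ge c_1\ell_j^2\quad\Longrightarrow\quad\one_{t>\varphi_j(x)}=\one_{h_j>0}\ \text{ in }Q_{c_2\ell_j}.
\end{equation}

{\bf STEP 2. Scales above $\ell$: the coefficients.} Let $\ell\le r\le1$, and put
\[
A^r(y,s)=A(ry,r^2s),\qquad\varphi_j^r(y)=r^{-2}\varphi_j(ry).
\]
We approximate each $\one_{s>\varphi_j^r}$ by a constant $\chi_j\in\{0,1\}$.

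If $r\ge\ell_j$, take $\chi_j=0$. Taylor's formula gives
\[
\varphi_j^r(y)\ge-\eta_j|y|^2-C(\ell_j/r+r^\sigma)(1+|y|^3).
\]
So \eqref{elem} yields $\langle\one_{s>\varphi_j^r}\rangle\le C(\ell_j/r+r^\sigma+e^{-c/\eta_j})$.

If $r<\ell_j$, take $\chi_j=\one_{h_j>0}$. We claim that $\langle\one_{s>\varphi_j^r}-\chi_j\rangle\le Cr/\ell_j$. This is trivial unless $\ell_j/r$ is large. In that case \eqref{ellj} and $\ell\le r$ give $|h_j|\ge c_1\ell_j^2$. By \eqref{absent} the difference vanishes for $|y|<c_2\ell_j/r$, and the claim follows.

Let $\bar A^r$ be the constant tensor $A_m(0)$ with $m=\sum_j\chi_j$. By \eqref{M} and Lemma \ref{pert},
\[
\varepsilon(r):=\|T_{A^r}-T_{\bar A^r}\|\le Cr^{\sigma\theta}+C\sum_j\Big[\min\Big\{\frac r{\ell_j},\frac{\ell_j}r\Big\}^\theta+\one_{r\ge\ell_j}\,e^{-c/\eta_j}\Big],
\]
with a new $c=c(n,N,\nu)$. Put $r_k=\rho^k/2$, and let $k_0\ge0$ be the first index with $r_{k_0}\le\ell$. Summing geometric series, we get
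\begin{equation}\label{sum}
\sum_{k<k_0}\varepsilon(r_k)\le C+C\sum_je^{-c/\eta_j}\log(1+1/\ell_j)=:S .
\end{equation}

{\bf STEP 3. Scales above $\ell$: the iteration.} Let $\zeta\in C_c^\infty(B_{3/4})$ equal $1$ on $B_{1/2}$, and put $\tilde u=\zeta u$. Then
\[
\tilde u_t-\dv(AD\tilde u)=F+\dv G\quad\text{in }\R^n\times(-\tfrac14,0),
\]
where $F,G$ vanish for $|x|<\frac12$. By Caccioppoli's inequality, $F$ and $G$ have bounded $L^2$ norms.

The function $\tilde u(r_ky,r_k^2s)$ solves the $A^{r_k}$-system on $\R^n\times(-1,0)$, with sources supported in $|y|\ge1/(2r_k)$. The squares of their norms in $L^2(W)$ are at most $Cr_k^{-n}e^{-\kappa/(16r_k^2)}\le Cr_k^4$. Put $f_k(y)=\tilde u(r_ky,-r_k^2)$. Lemma \ref{energy} gives $\|f_0\|_X\le C$ and
\begin{equation}\label{iter}
\|f_{k+1}-T_{A^{r_k}}f_k\|_X\le Cr_k^2,\qquad\Big(\fint_{Q_{r_k}}|Du|^2\Big)^{1/2}\le\frac C{r_k}\big(\|f_k\|_X+r_k^2\big).
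\end{equation}
By Lemma \ref{const}(b), the numbers $m_k=\|f_k\|_X/r_k$ satisfy
\[
m_{k+1}\le\big(1+C\varepsilon(r_k)\big)m_k+Cr_k\qquad\text{for }k<k_0 .
\]
Together with \eqref{sum} and \eqref{iter}, this shows that
\begin{equation}\label{large}
\Big(\fint_{Q_{r_{k_0}}}|Du|^2\Big)^{1/2}\le Ce^{CS}.
\end{equation}

{\bf STEP 4. Scales below $\ell$.} We claim that there are a unit vector $e$ and step functions $\chi_j(x\cdot e)$, with values in $\{0,1\}$, such that
\begin{equation}\label{flat}
\fint_{Q_r}\big|\one_{t>\varphi_j(x)}-\chi_j(x\cdot e)\big|\le C(r/\ell)^{1/2},\qquad0<r\le\ell .
\end{equation}
If $|b_j|\le|h_j|^{1/2}$, then \eqref{absent} applies and we take $\chi_j=\one_{h_j>0}$.

Let $J$ be the set of the remaining indices. For $j\in J$ we have $|b_j|\ge\ell/2$. In $Q_r$ the function $t-\varphi_j(x)$ differs from $h_j-b_j\cdot x$ by at most $Cr^2$. Hence $\{t>\varphi_j\}$ and $\{b_j\cdot x<h_j\}$ differ in $Q_r$ by a set of relative measure at most $Cr/\ell$. Put $d_j=h_j/|b_j|$, choose $i\in J$ with $|d_i|$ least, and set
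\[
e=b_i/|b_i|,\qquad\chi_j=\one_{x\cdot e<d_j}.
\]
If $r<|d_j|$, then $\chi_j$ and $\one_{b_j\cdot x<h_j}$ equal the same constant in $B_r$. If $r\ge|d_j|$, then $|h_i|+|h_j|\le2r\beta$, where $\beta=\max\{|b_i|,|b_j|\}$. So \eqref{glaeser} gives
\[
\Big|\frac{b_j}{|b_j|}-e\Big|\le\frac{2|b_i-b_j|}\beta\le C\Big(\frac r\beta\Big)^{1/2}\le C\Big(\frac r\ell\Big)^{1/2}.
\]
This proves \eqref{flat}.

Let $\bar A=A_m(0)$ with $m=\sum_j\chi_j(x\cdot e)$. By \eqref{flat} and \eqref{M},
\[
\fint_{Q_r}|A-\bar A|\le C(r/r_{k_0})^{\min\{\sigma,1/2\}}\qquad\text{for }r\le r_{k_0}.
\]
Lemma \ref{dini} and \eqref{large} give $|Du(0)|\le Ce^{CS}$, which is \eqref{main}.
\end{proof}

\section{Blow-up of the Gradient}\label{s6}

In this section functions are complex valued, and $H$, $X$ are complex spaces. We consider $u_t=\dv(aDu)$, where $a=a_+$ for $t>\varphi(x)$, $a=a_-$ for $t<\varphi(x)$, and the constants $a_\pm$ have positive real parts. This is a real system with $N=2$, so the preceding results apply. After multiplying $\varphi$ by a cutoff function, we may assume that it satisfies \eqref{M} on $\R^n$.

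For a quadratic form $P$, let $T_P$ be the operator $T_A$ that corresponds to the interface $s=P(y)$. Let $\mu(P)$ be its spectral radius on $X$. When $\mu(P)>0$, define $\lambda(P)$ by $\mu(P)=\rho^{\lambda(P)}$.

\subsection{Persistence of Growth}

Fix $x_0$ and $0<R\le1$, and put
\[
t_0=\varphi(x_0),\quad b=D\varphi(x_0),\quad P(y)=\tfrac12D^2\varphi(x_0)y\cdot y,\quad r_k=R\rho^k .
\]
Given $f_0\in H$, Lemma \ref{energy} provides a solution $u$ on $\R^n\times(t_0-R^2,t_0+R^2)$ with $u(x_0+Ry,t_0-R^2)=f_0(y)$. Let $f_k(y)=u(x_0+r_ky,t_0-r_k^2)$. By Taylor's formula, \eqref{elem} and Lemma \ref{pert},
\begin{equation}\label{Ek}
f_{k+1}=(T_P+E_k)f_k,\qquad\|E_k\|\le C\big(r_k^\sigma+|b|/r_k\big)^\theta .
\end{equation}
Moreover, for $\delta>0$ and $0\le\alpha\le1$, and for $r_k$ small in terms of $\delta$ and $R$,
\begin{equation}\label{loc}
\|f_k\|_X\le Cr_k^\alpha\Big(\|f_0\|_H+\|u(\cdot,t_0-r_k^2)\|_{C^{0,\alpha}(B_\delta(x_0))}\Big).
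\end{equation}
Here $C^{0,0}$ means $L^\infty$, and $C$ may depend on $\delta$ and $R$. To see \eqref{loc}, use the H\"older norm in the region $|y|<\delta/r_k$. By Lemma \ref{energy}, the region $|y|\ge\delta/r_k$ contributes at most $Cr_k^{-n}e^{-\kappa\delta^2/(8r_k^2)}\|f_0\|_H^2$ to $\|f_k\|_H^2$.

\begin{lemma}\label{grow}
Let $T$ be a compact operator on $X$ with spectral radius $\mu>0$. Suppose that $\|T^k\|\le K\gamma^k$ for all $k\ge0$, where $\gamma\ge\mu$. Let $m\le\infty$, and assume that
\[
\sum_{k<m}\|E_k\|(\gamma/\mu)^k\le\frac\mu{8K}.
\]
Then there is $f_0$ with $\|f_0\|_X\le2$ such that the sequence $f_{k+1}=(T+E_k)f_k$ satisfies $\|f_k\|_X\ge\mu^k/2$ for all finite $k\le m$.
\end{lemma}

\begin{proof}
There are a number $\omega$ with $|\omega|=\mu$ and a functional $e^*$ of norm one with $e^*\circ T=\omega e^*$. Choose $f_0$ with $e^*(f_0)=1$ and $\|f_0\|_X\le2$. From
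\[
f_k=T^kf_0+\sum_{i<k}T^{k-1-i}E_if_i
\]
and the discrete Gronwall inequality, we get $\|f_k\|_X\le2Ke^{1/8}\gamma^k\le4K\gamma^k$. Hence
\[
|\omega^{-k}e^*(f_k)-1|\le\sum_{i<k}\mu^{-i-1}\|E_i\|\,4K\gamma^i\le\tfrac12 .\qedhere
\]
\end{proof}

\begin{prop}\label{persist}
Suppose that $b=0$ and $\lambda(P)<1$. Then there is a solution near $(x_0,t_0)$ such that $u(\cdot,t)$ is unbounded in $C^{0,\alpha}(B_\delta(x_0))$ as $t\uparrow t_0$, for every $\delta>0$ and every $\alpha\in[0,1]$ with $\alpha>\lambda(P)$. If $a_\pm$ are real, then $u$ may be taken real.
\end{prop}

\begin{proof}
Take $\gamma=\mu(P)\rho^{-\sigma\theta/2}$. The spectral radius formula provides $K$. By \eqref{Ek}, the sum in Lemma \ref{grow} with $m=\infty$ is at most $CR^{\sigma\theta}$. For small $R$ we thus obtain $\|f_k\|_X\ge cr_k^{\lambda(P)}$ for all $k$, and \eqref{loc} gives the assertion. In the real case, the real or the imaginary part of $u$ satisfies such a lower bound for infinitely many $k$.
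\end{proof}

\subsection{The Spectral Radius for Heat Conduction}

\begin{lemma}\label{spec}
Let $P=\sum_iq_iy_i^2$ and $a_\pm>0$.
\begin{itemize}
\item[(a)] If $(a_+-a_-)q_1<0$ and $P$ takes a negative value, then $\mu(P)>\rho$.
\item[(b)] Let $a_-=1$, $a_+=2$, $|q_i|\le M$ and $q_1=\min_iq_i=-\eta/2<0$. There are positive constants $\eta_0,C_*,K$ depending only on $n$, and $c_M>0$ depending only on $n$ and $M$, such that for $\eta\le\eta_0$,
\[
\mu(P)\ge\rho+c_Me^{-C_*/\eta},\qquad\|T_P^k\|_{X\to X}\le K\mu(P)^k\quad(k\ge0).
\]
\end{itemize}
\end{lemma}

\begin{proof}
{\bf STEP 1.} Let $H_o$ be the space of real functions in $H$ that are odd in $y_1$. It embeds in $X$. The coefficient $a$ is even in $y_1$, so $T_P$ preserves $H_o$. Odd solutions solve the Dirichlet problem in $\Pi=\{y_1>0\}$. By the maximum principle, $T_P$ preserves the cone of functions that are nonnegative in $\Pi$.

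Let $v$ be the solution with data $y_1$, and put $w=v-y_1$. Then
\[
w_s-\dv(aDw)=D_1a,\qquad w(\cdot,-1)=0,\qquad T_Py_1=\rho y_1+w(\rho\,\cdot,-\rho^2).
\]
The sign condition says that $a$ is nondecreasing in $y_1>0$. So $D_1a$ is a nonnegative measure in $\Pi\times(-1,0)$. Since $P$ takes negative values, this measure charges $\Pi\times(-1,-\frac12)$.

Let $\mathcal G$ be the Dirichlet Green function of $\Pi$, and let $E\subset\Pi$ be compact. We use the lower bound for $\mathcal G$ near its pole and Moser's Harnack inequality (see \cite{ar,fs}). They show that $\mathcal G(\rho y,-\rho^2;\xi,s)$ has a positive lower bound for $y\in E$, $-1\le s\le-\frac12$ and $\xi$ in any compact subset of $\Pi$. A Harnack chain of $C|\xi|^2$ cylinders along the segment from $\xi$ to $\rho y$ gives, more precisely,
\begin{equation}\label{green}
\mathcal G(\rho y,-\rho^2;\xi,s)\ge ce^{-C|\xi|^2}\qquad\text{if }\xi_1\ge1 .
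\end{equation}
These bounds depend on the coefficient only through its ellipticity.

To apply Duhamel's formula, mollify $a$ in $y$ with a radially decreasing kernel. This keeps $a$ even in $y_1$ and nondecreasing in $y_1>0$, and by Lemma \ref{pert} we can pass to the limit. We find that
\[
w(\rho y,-\rho^2)>0\qquad\text{for }y\in\Pi .
\]

In case (b), let $\eta\le\frac12$ and $\xi'=(\xi_2,\dots,\xi_n)$. For each $s\in(-1,-\frac12)$ and each $\xi'$ with $|\xi'|\le1$ and $M|\xi'|^2\le\frac14$, the coefficient jumps by $1$ at a point with $1/(2\eta)<\xi_1^2<5/(2\eta)$. Thus \eqref{green} gives
\begin{equation}\label{gain}
w(\rho y,-\rho^2)\ge c(n,M,E)\,e^{-C(n,E)/\eta},\qquad y\in E .
\end{equation}

{\bf STEP 2.} Since $T_P^ky_1\ge\rho^ky_1$ in $\Pi$, the spectral radius $\mu_o$ of $T_P$ on $H_o$ is at least $\rho$. By the Krein--Rutman theorem \cite[Theorem 19.2]{de}, $\mu_o$ is an eigenvalue of $T_P$, so $\mu(P)\ge\mu_o$. The same theorem gives a unit vector $g\in H_o$, nonnegative in $\Pi$, with $T_P^*g=\mu_og$. Therefore
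\begin{equation}\label{pair}
(\mu_o-\rho)(g,y_1)_H=\big(g,w(\rho\,\cdot,-\rho^2)\big)_H>0 .
\end{equation}
This proves (a).

{\bf STEP 3.} In case (b), let $T_0$ be the operator for the heat equation. By \eqref{elem} and Lemma \ref{pert},
\[
\|T_P-T_0\|\le Ce^{-c/\eta},
\]
with constants independent of $M$. Both operators commute with the reflections $y_i\mapsto-y_i$, so we split $X$ into $2^n$ parity classes. By Lemma \ref{const}(a), $T_0$ has the simple eigenvalue $\rho$ in each of the $n$ classes containing some $y_i$. All its remaining spectrum lies in the disk of radius $\rho/2$.

For small $\eta$ we apply the perturbation theory of isolated eigenvalues \cite[Chapter IV, \S3]{ka}. In each of these $n$ classes $T_P$ has one simple eigenvalue near $\rho$, with a uniformly bounded spectral projection. On the complementary invariant subspace, $\|T_P^k\|\le C(3\rho/4)^k$. Since $\mu(P)\ge\rho$, we obtain $\|T_P^k\|\le K\mu(P)^k$.

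The same argument on $H_o$ shows that, as $\eta\to0$, the vector $g$ tends to the unit eigenvector $g_0$ of $T_0^*$ with eigenvalue $\rho$ that is nonnegative in $\Pi$. Choose a compact set $E\subset\Pi$, depending only on $n$, on which $g_0$ has positive integral. Then \eqref{gain} and \eqref{pair} give the lower bound for $\mu(P)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}

Take $z_*=0$, and rotate so that $P=\frac12D^2\varphi(0)y\cdot y$ is diagonal. In both cases (1) and (2), the axes can be numbered so that Lemma \ref{spec}(a) applies. Hence $\lambda=\lambda(P)<1$, and Proposition \ref{persist} gives the required solution. That solution is H\"older continuous by Nash's theorem, so $\lambda>0$.

Now let $D^2\varphi(0)$ be nonsingular, and let $u$ be any solution near $0$. Choose an equivalent norm on $X$ in which $\|T_P\|\le\rho^{\lambda-\epsilon}$. After a rescaling, localize $u$ as in Step 3 of Section \ref{s5}. By \eqref{iter} and the bound in \eqref{Ek},
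\[
\|f_{k+1}\|\le(\rho^{\lambda-\epsilon}+Cr_k^{\sigma\theta})\|f_k\|+Cr_k^2 .
\]
So $\|f_k\|\le Cr_k^{\lambda-\epsilon}$. By Lemma \ref{energy}, for small $r$ there are constants $u_r$ such that
\[
\fint_{Q_r}|u-u_r|^2\le Cr^{2(\lambda-\epsilon)}.
\]
Let $z=(x,t)$ with $t<0$, and let $d=|x|+|t|^{1/2}$ be small. Then $Q_d(z)\subset Q_{2d}$, and nondegeneracy gives $|t-\varphi(x)|^{1/2}+|D\varphi(x)|\ge cd$. Theorem \ref{thm3}, applied to $u-u_{2d}$ with $R=d$, gives $|Du(z)|\le Cd^{\lambda-1-\epsilon}$. \qed

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s7}

\subsection{Sufficiency}

Near a point of $\Gamma$ that is not horizontal, write $\Gamma=\{\Psi=0\}$ with $\Psi\in C^2$ and $|D\Psi|\ge c$. For every nearby center $z=(x,t)$, the function $\Psi$ differs in $Q_r(z)$ from $y\mapsto\Psi(z)+D\Psi(z)\cdot(y-x)$ by at most $Cr^2$. So Lemma \ref{dini} applies uniformly in $z$, and $Du$ is locally bounded there.

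Near a horizontal point, extend $\varphi$ and the two tensors so that \eqref{M} holds, decreasing $\sigma$ if necessary. Apply Theorem \ref{thm3} with $L=1$ and a small fixed $R$. If \eqref{lil} holds, then near $x_*$
\[
e^{-c/\eta(x)}\le\frac1{\log(1/|D\varphi(x)|)} .
\]
Since $\ell_1\ge|D\varphi|$, the right side of \eqref{main} is bounded. This proves (i)$\Rightarrow$(ii) in Theorem \ref{thm1}, and (ii)$\Rightarrow$(iii) is trivial.

If only $D^2\varphi(x_*)\ge0$, then $\eta(x)\to0$ as $x\to x_*$. For each $\epsilon>0$, estimate \eqref{main} gives $|Du|\le C|t-\varphi(x)|^{-\epsilon}$ in a neighborhood of $z_*$. This proves (i)$\Rightarrow$(ii) in Theorem \ref{thm2}. A solution with $Du\in L^p_{\rm loc}$ for some $p>n+2$ is H\"older continuous, by the parabolic Poincar\'e inequality and Campanato's criterion. Hence (ii)$\Rightarrow$(iii).

\subsection{Necessity in Theorem \ref{thm2}}

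Suppose that $D^2\varphi(x_*)$ has a negative eigenvalue. By a linear change of the space variables, we can make $P=\frac12D^2\varphi(x_*)y\cdot y$ as close as we wish to $P_0=-y_1^2$. Indeed, we normalize one negative direction and rescale the others.

Let $a_\pm$, $\lambda$ and $\psi$ be given by Proposition \ref{ode} below. Then $T_{P_0}\psi=\rho^\lambda\psi$, where $\psi=\psi(y_1)$ is not constant and $|\rho^\lambda|=\rho^{-1/4}>1$. This is an isolated point of the spectrum of a compact operator, and $T_P\to T_{P_0}$ in norm as $P\to P_0$ by Lemma \ref{pert}. So $\mu(P)>1$, that is $\lambda(P)<0$, for $P$ close to $P_0$.

Proposition \ref{persist} with $\alpha=0$ gives a solution that is unbounded near $z_*$. In the original variables, its real and imaginary parts solve a two-phase system with $N=2$ and constant coefficients in each phase. Thus (iii) implies (i). \qed

\subsection{Necessity in Theorem \ref{thm1}}

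Assume (iii). By case (2) of Theorem \ref{thm4}, the Hessian is nonnegative at all horizontal points. Suppose that \eqref{lil} fails at $z_*=0$. Then there are $\epsilon_0>0$ and points $x_j\to0$ such that $b_j=D\varphi(x_j)\ne0$, $0<\eta_j=\eta(x_j)\to0$, and
\[
\eta_j\log\log(1/|b_j|)\ge\epsilon_0 .
\]
Take the conductivity $\Lambda$ below the interface and $2\Lambda$ above it. Replacing $t$ by $\Lambda t$ makes the conductivities $1$ and $2$ and replaces $\varphi$ by $\Lambda\varphi$. The constant $C_*$ in Lemma \ref{spec} depends only on $n$. So by choosing $\Lambda$ large we may assume that
\begin{equation}\label{choice}
e^{-C_*/\eta_j}\ge\big(\log(1/|b_j|)\big)^{-1/2}\qquad\text{for large }j .
\end{equation}

We use the construction of Section \ref{s6} with center $x_j$ and $t_j=\varphi(x_j)$, rotating so that the corresponding form $P_j$ is diagonal. Let $m_j$ be the last index $k$ with $r_k=R\rho^k\ge|b_j|^{1/2}$. By \eqref{Ek},
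\[
\sum_{k<m_j}\|E_k\|\le C\big(R^{\sigma\theta}+|b_j|^{\theta/2}\big).
\]
Fix $R$ small. By Lemma \ref{spec}(b), for all large $j$ we may apply Lemma \ref{grow} with $\gamma=\mu=\mu(P_j)$ and a fixed $K$. We obtain solutions $u_j$ whose data are bounded in $H$. Since $m_j\ge c\log(1/|b_j|)$, it follows from \eqref{choice} that
\begin{equation}\label{contra}
\frac{\|f_{m_j}\|_X}{r_{m_j}}\ge\frac1{2R}\Big(\frac{\mu(P_j)}\rho\Big)^{m_j}\ge\frac1{2R}\exp\Big(c\sqrt{\log(1/|b_j|)}\Big)\longrightarrow\infty .
\end{equation}

The functions $u_j$ solve the given equation in a fixed neighborhood $U$ of the origin, and they are bounded in $L^2(U)$. By Caccioppoli's inequality, the solutions in $L^2(U)$ form a Banach space. Let $U'\Subset U$ be a smaller neighborhood. By (iii), the map $u\mapsto Du$ sends this space into $L^\infty(U')$, and by the closed graph theorem it is bounded.

Hence, for some $\delta>0$, the functions $u_j(\cdot,t_j-r_{m_j}^2)$ are bounded in $C^{0,1}(B_\delta(x_j))$. Now \eqref{loc} with $\alpha=1$ contradicts \eqref{contra}. \qed

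\subsection{Proof of Corollary \ref{cor}}

It suffices to show that condition (i) of Theorem \ref{thm2} implies \eqref{lil}. If $D^2\varphi(x_*)$ is nonsingular, it is positive definite, and $\eta=0$ near $x_*$. If $\varphi$ is analytic, then $\eta$ is continuous and subanalytic, and it vanishes wherever $D\varphi$ does. The {\L}ojasiewicz inequality \cite[Theorem 6.4]{bm} gives $\eta\le C|D\varphi|^\delta$ near $x_*$ for some $\delta>0$. This implies \eqref{lil}. \qed

\section{Appendix}

\begin{prop}\label{ode}
There are complex numbers $a_\pm$ with positive real parts, a number $\lambda$ with ${\rm Re}\,\lambda=-\frac14$, and a bounded, Lipschitz, odd function $\psi\not\equiv0$ on $\R$ with the following property. The function
\[
u=(-t)^{\lambda/2}\psi\big(x/\sqrt{-t}\big)
\]
is a weak solution of $u_t=(au_x)_x$ for $t<0$, where $a=a_-$ for $x^2<-t$ and $a=a_+$ for $x^2>-t$.
\end{prop}

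\begin{proof}
We must solve
\begin{equation}\label{profile}
a\psi''-\tfrac12y\psi'+\tfrac12\lambda\psi=0
\end{equation}
with $a=a_-$ on $(0,1)$ and $a=a_+$ on $(1,\infty)$. We need $\psi(0)=0$, and $\psi$, $a\psi'$ must be continuous at $y=1$. Let $\lambda=-\frac14+i\tau$.

{\bf STEP 1.} For a constant $a\ne0$, let $\psi_a$ solve \eqref{profile} with $\psi_a(0)=0$ and $\psi_a'(0)=1$. Write $\psi_a=e^{y^2/(8a)}\chi$ and $a=(2\lambda+1)/(4k^2)$. Then
\[
\chi''+\Big(k^2-\frac{k^4y^2}{(2\lambda+1)^2}\Big)\chi=0,\qquad\chi(0)=0,\quad\chi'(0)=1 .
\]
Hence $\chi(1)$ is analytic in $k$, and $\chi(1)=k^{-1}\sin k+O(\tau^{-2})$ uniformly for $|k-\pi|\le1$ as $\tau\to\infty$. By Rouch\'e's theorem, $\chi(1)$ has a simple zero at some $k_0=\pi+O(\tau^{-2})$. The corresponding value
\[
a_0=\frac{\frac12+2i\tau}{4\pi^2}\big(1+O(\tau^{-2})\big)
\]
has real part $1/(8\pi^2)+O(\tau^{-1})$. Fix $\tau$ so large that this is positive. Then $a_0$ is an isolated zero of the analytic function $a\mapsto\psi_a(1)$.

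{\bf STEP 2.} For $y\ge0$ let
\[
U(y)=\int_0^\infty s^{-\lambda-1}e^{-ys-s^2}\,ds .
\]
The integral converges because ${\rm Re}\,\lambda<0$, and $U$, $U'$ are bounded. Integrating $\partial_s(s^{-\lambda}e^{-ys-s^2})$ over $(0,\infty)$ shows that $U$ solves \eqref{profile} with $a=1$. Also $U'(0)\ne0$, since $-2U'(0)$ is the value of Euler's gamma function at $(1-\lambda)/2$.

Take $a_+=\beta^2$ with $\beta>0$ large, and let $\psi$ be a multiple of $U(y/\beta)$ for $y>1$. The two conditions at $y=1$ can be met with $\psi=\psi_a$ on $(0,1)$ provided that
\[
\psi_a(1)=\frac{U(1/\beta)}{\beta U'(1/\beta)}\,a\psi_a'(1).
\]
The fraction tends to zero as $\beta\to\infty$. By Rouch\'e's theorem, for large $\beta$ this equation has a root $a=a_-$ near $a_0$, and ${\rm Re}\,a_->0$. Extend $\psi$ to an odd function.
\end{proof}

\end{document}
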